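\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remarks}{Remarks}[section]

\newcommand{\kf}{k_{\rm F}}
\newcommand{\BF}{B_{\rm F}}
\newcommand{\OF}{\Omega_{\rm F}}
\newcommand{\To}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ve}{\varepsilon}
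\newcommand{\vp}{\varphi}
\newcommand{\be}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Fermion-mediated interactions: optimal range and rate]{Fermion-mediated interactions in Bose-Fermi mixtures: optimal range and optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons coupled to a Fermi gas with Fermi momentum $\kf$ on the three-dimensional torus, in the scaling of C\'ardenas, Miller, Mitrouskas and Pavlovi\'c. We prove that, to leading order, the whole spectrum is that of their effective Bose Hamiltonian plus the free particle-hole energy, provided $N=o(\kf^5)$. This condition cannot be weakened, and the Bose-Fermi potential need only be square integrable. The earlier estimate required $N\ll\kf^{1/3}$ and four derivatives. For regular potentials and a stable condensate, the error in the low-lying eigenvalues is $O(\kf^{-1/2+\ve})$ uniformly in $N$. A resonance between bosonic and fermionic excitations shows that this rate is optimal for every $N$.
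\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

A boson placed in a degenerate Fermi gas deforms the fermionic density, and the other bosons feel this deformation as an attraction. The effect has been studied in the physics literature, see e.g.\ \cite{ST}, and was observed in a Cs-Li mixture by DeSalvo, Patel, Cai and Chin \cite{DeSalvo}.

C\'ardenas, Miller, Mitrouskas and Pavlovi\'c \cite{CMMP} gave a spectral derivation of this attraction from a many-body Hamiltonian. Their error bound is small compared with the energy of the bosons only if the number $N$ of bosons and the number $M$ of fermions satisfy $N\ll M^{1/9}$. In particular, it does not cover mixtures with comparable numbers of both species.

The purpose of this article is to determine when the effective theory is valid and how accurate it is. The threshold turns out to be $N\ll M^{5/3}$.

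\subsection{The model}
Let $\To^3=(\mathbf R/2\pi\Z)^3$ and $\kf\ge2$, and set
\[
\BF=\{p\in\Z^3:|p|\le\kf\},\qquad M=|\BF|,\qquad E_{\rm F}=\sum_{p\in\BF}p^2 .
\]
The Hilbert space is $\mathscr H=\mathscr H_{\rm B}\otimes\mathscr H_{\rm F}$, with $\mathscr H_{\rm B}=\bigotimes^N_{\rm sym}L^2(\To^3)$ and $\mathscr H_{\rm F}=\bigwedge^ML^2(\To^3)$. Omitting tensor products with the identity, the Hamiltonian is
\begin{equation}\label{eq:H}
H=h+\sum_{j=1}^M(-\Delta_{y_j})+\lambda\sum_{i=1}^N\sum_{j=1}^MV(x_i-y_j),\qquad \lambda=\frac{2\pi}{\sqrt{N\kf}},
\end{equation}
where
\[
h=h_0+\frac1N\sum_{i<j}W(x_i-x_j),\qquad h_0=\sum_{i=1}^N(-\Delta_{x_i}).
\]
The following is assumed throughout.

\begin{condition}\label{cond}
The potentials $V\in L^2(\To^3)$ and $W\in L^{3/2}(\To^3)$ are real and even.
\end{condition}

Both potentials are then infinitesimally form bounded. Hence $H$ is defined as a form sum and has discrete spectrum, and $h\ge\frac12h_0-C_WN$. We write $\mu_1(\cdot)\le\mu_2(\cdot)\le\dots$ for eigenvalues counted with multiplicity.

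The excitation energy of the free Fermi gas is
\[
\T=\sum_{j=1}^M(-\Delta_{y_j})-E_{\rm F}\ \ge0 .
\]
Its spectrum consists of integers, and its kernel is spanned by the Slater determinant $\OF$ of the plane waves with momenta in $\BF$.

The closest earlier work is \cite{CMMP}. Its Theorem 1 assumes $V\in H^4$ and $W\in L^p$ with $p>3/2$. It has an error of order $N^2(\ln\kf)^{5/3}\kf^{-1/3}$, for $n\le N$ and $\kf(\ln\kf)^{-5}\gtrsim(nN)^3$. We know of no later improvement. Related results on the dynamics of impurities in a dense Fermi gas are in \cite{MP,HP}.

\subsection{Main results}
Let $\widehat V(k)=(2\pi)^{-3/2}\int V(x)e^{-ik\cdot x}dx$ and $\overline V=(2\pi)^{-3}\int V$. The effective Hamiltonians are
\begin{equation}\label{eq:Heff}
h^\eff=h_0+\frac1N\sum_{i<j}(W-V*V)(x_i-x_j),\qquad H^\eff=h^\eff+\T ,
\end{equation}
acting on $\mathscr H_{\rm B}$ and $\mathscr H$, respectively. The constant energy shift is
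\[
E_0=E_{\rm F}+\lambda NM\overline V-\tfrac12\|V\|_{L^2}^2+\tfrac N2\widehat V(0)^2 .
\]
Our first result identifies the range of validity of the effective theory.

\begin{theorem}\label{thm1}
Let $(N,\kf)$ run through a sequence with $\kf\to\infty$; the number $N$ may stay bounded. If $N/\kf^5\to0$, then for all $(V,W)$ satisfying Condition \ref{cond},
\begin{equation}\label{eq:thm1}
\sup_{n\ge1}\ \frac{\big|\mu_n(H)-E_0-\mu_n(H^\eff)\big|}{N+|\mu_n(H^\eff)|}\ \longrightarrow\ 0 .
\end{equation}
If $N/\kf^5\not\to0$, then \eqref{eq:thm1} fails, already for $n=1$, for $W=0$ and a suitable trigonometric polynomial $V$.
\end{theorem}

Since $E_0$ contains $\|V\|_{L^2}^2$, the class of potentials $V$ cannot be enlarged either.

\begin{remarks}
Our formulation differs from that of \cite{CMMP} in two respects.
\begin{itemize}
\item \emph{The term $\T$ is necessary.} In \cite[Theorem 1]{CMMP}, $\mu_n(H)$ is compared with $\mu_n(h^\eff)$ for all $n\le N$. For excited states this needs to be corrected. Take $V=W=0$, an integer $\kf$ and $N\ge8$. Then $\mu_8(h^\eff)=2$, whereas $\mu_8(H)=E_{\rm F}+1$, because $1$ is an eigenvalue of $\T$. The operator lower bound in \cite{CMMP} involves a bosonic operator tensored with the identity, whose eigenvalues are infinitely degenerate. The case $n=1$, which is the one used there to study stability, is not affected. Note that $\mu_n(H^\eff)=\mu_n(h^\eff)$ whenever $\mu_n(h^\eff)\le\mu_1(h^\eff)+1$.
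\item \emph{Normalization.} Our $\lambda$ and $E_0$ differ in numerical constants from those printed in \cite{CMMP}. They are fixed by \eqref{eq:uk}, \eqref{eq:I} and \eqref{eq:D} below. For the coupling $(4\pi N\kf)^{-1/2}$ used there, our theorems apply with $V$ replaced by $(16\pi^3)^{-1/2}V$.
\end{itemize}
\end{remarks}

For quantitative statements we use $\|V\|_{(s)}=\sum_k|k|^s|\widehat V(k)|$, which is finite if $V\in H^{t}$ for some $t>s+\frac32$.

\begin{theorem}\label{thm2}
For every $\ve\in(0,\frac12)$ there is $C_\ve$ with the following property. Let $v=\|V\|_{(1)}<\infty$ and $1\le N\le\kf^5$, and put
\[
\delta=C_\ve(1+v)^4\big(N^{1/5}/\kf\big)^{1/2-\ve}.
\]
\begin{enumerate}
\item There is a unitary $\cS$ on $\mathscr H$, commuting with all functions of the boson positions, such that
\begin{equation}\label{eq:thm2}
\pm\big(\cS^*H\cS-E_0-H^\eff\big)\le\delta\,(h_0+\T+1).
\end{equation}
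\item If $\delta\le\frac12$ and $h^\eff+\beta N\ge\frac12(h_0+1)$, then for all $n\ge1$
\[
\big|\mu_n(H)-E_0-\mu_n(H^\eff)\big|\le2\delta\,\big(\mu_n(H^\eff)+\beta N\big).
\]
\item The ground state energy satisfies
\[
\big|\mu_1(H)-E_0-\mu_1(h^\eff)\big|\le C_\ve(1+v)^4N\kf^\ve\Big(\kf^{-2/3}+(N/\kf^5)^{1/6}\Big).
\]
\end{enumerate}
\end{theorem}

For fixed potentials, $\beta$ can be chosen independently of $N$, and $\mu_n(H^\eff)\le CN$ for $n\le N$. In the range of $n$ considered in \cite{CMMP}, the error is thus at most of order $N^{11/10}\kf^{-1/2+\ve}$.

If the condensate is stable, the dependence on $N$ disappears altogether. By stability we mean the following.

\begin{condition}\label{cond2}
There is $b\ge1$ such that $h_0\le b\,\big(h^\eff-\mu_1(h^\eff)+1\big)$ for all $N$.
\end{condition}

This holds if $W-V*V=\sum_kc_ke^{ik\cdot x}$ with $c_k\ge0$ for $k\ne0$ and $\sum|c_k|<\infty$. Indeed, the interaction in $h^\eff$ is then at least $\frac{N-1}2c_0-\frac12\sum_{k\ne0}c_k$, while the constant function gives $\mu_1(h^\eff)\le\frac{N-1}2c_0$.

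Let $\be=(1,0,0)$, and let $r_2(m)$ be the number of points $p\in\Z^2$ with $p^2=m$.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item Assume Condition \ref{cond2} and $\|V\|_{(2)}<\infty$, and let $\ve>0$. There are $c,C>0$, depending only on $b$, $\|V\|_{(2)}$ and $\ve$, such that for all $N\le c\kf^5$ and all $n\ge1$
\[
\big|\mu_n(H)-E_0-\mu_n(H^\eff)\big|\le C\,\big(1+\mu_n(H^\eff)-\mu_1(H^\eff)\big)^2\,\kf^{-1/2+\ve}.
\]
If $b\|V\|_{(1)}^2$ is smaller than a universal constant, this holds for all $N\ge1$.
\item Let $V(x)=g\cos(\be\cdot x)$ with $g>0$, and let $W=V*V$. There is $k_0=k_0(g)$ such that, for all $N\ge1$ and all $\kf\ge k_0$ for which $\kf^2$ is a sum of two integer squares,
\[
\mu_2(H)-E_0-\mu_2(H^\eff)\le-g\,\sqrt{r_2(\kf^2)}\ \kf^{-1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}\phantom{a}
\begin{itemize}
\item The example in (2) satisfies Condition \ref{cond2}. So the exponent $\frac12$ is optimal in Theorem \ref{thm3}(1) for every $N$, and in Theorem \ref{thm2}(1),(2) for bounded $N$. Since $r_2$ is unbounded, one cannot take $\ve=0$.
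\item Theorem \ref{thm3} resolves individual excitation energies in the joint limit $N,\kf\to\infty$. Results on the excitation spectrum of the mean-field Bose gas, such as \cite{Seiringer}, therefore carry over to the mixture.
\item We do not claim that the powers of $N$ in Theorem \ref{thm2}, or the exponent $\frac23$ in its third part, are optimal. The latter comes from a lattice point problem in the plane.
\end{itemize}
\end{remarks}

\subsection{Strategy of the proof}
For fixed boson positions, the fermions move in a potential $U$ of size up to $\sqrt{N/\kf}$. Linear response can be expected as long as this is small compared with $\kf^2$, which is the condition $N\ll\kf^5$. However, the spectral gap of $\T$ is of order one, so perturbation theory around $\OF$ cannot reach this range.

We therefore conjugate the \emph{one-body} operator $-\Delta+U$ by a unitary $e^A$. It removes the matrix elements of $U$ between states whose energies differ by more than a parameter $\Lambda$. The expectation of the second-order term in the Fermi sea is the mediated interaction. Two errors remain. The resonant part of $U$ affects only a fraction $\Lambda/\kf$ of the Fermi surface. The second-order term is a commutator and has size $|U|^2/\Lambda^2$, rather than $|U|^2/\Lambda$. Both are harmless if $\sqrt{|U|}\ll\Lambda\ll\kf$, and such a $\Lambda$ exists exactly when $|U|\ll\kf^2$.

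Conjugations of this type go back to Fr\"ohlich \cite{Fr} and Schrieffer and Wolff \cite{SW}. With a cutoff on resonances they are known as gauge transformations in the theory of periodic operators \cite{PS}. Our bounds on density matrices use ideas of Frank, Lewin, Lieb and Seiringer \cite{FLLS} and of Rumin \cite{Rumin}. The control of particle-hole operators by $\T$ follows \cite{HPR,CMMP}, and the slicing of lunes into lattice planes is taken from \cite{CHN,Chr}.

\smallskip
\noindent\textbf{Organization.} Section \ref{sec:dress} defines the transformation and states two propositions about it. Section \ref{sec:proofs} deduces the theorems. Section \ref{sec:aux} contains auxiliary estimates, Section \ref{sec:bounds} proves the propositions, and Section \ref{sec:lattice} treats the lattice sums.

\smallskip
\noindent\textbf{Convention.} From now on $0<\ve\le\frac1{12}$. Unless stated otherwise, a constant $C$ depends at most on $\ve$. Since $\ve$ is arbitrarily small, it suffices to prove the theorems with a fixed multiple of $\ve$ in place of $\ve$.

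\section{Second quantization and the dressing transformation}\label{sec:dress}

\subsection{The potential created by the bosons}
Let $e_p(y)=(2\pi)^{-3/2}e^{ip\cdot y}$, and let $a_p^*,a_p$ be the corresponding fermionic creation and annihilation operators. For a one-body operator $O$ we write $O(p,p')=\la e_p,Oe_{p'}\ra$ and $\dG(O)=\sum O(p,p')a_p^*a_{p'}$, acting on $\mathscr H_{\rm F}$. Vectors in $\mathscr H$ are viewed as $\mathscr H_{\rm F}$-valued functions of $X=(x_1,\dots,x_N)$. Put $\rho_k=\sum_ie^{-ik\cdot x_i}$ and
\begin{equation}\label{eq:uk}
U(y)=\lambda\sum_{i=1}^N\big(V(x_i-y)-\overline V\big)=\sum_{k\ne0}u_ke^{ik\cdot y},\qquad u_k=\frac{\widehat V(k)\rho_k}{\sqrt{2\pi N\kf}} .
\end{equation}
The dependence on $X$ is suppressed. Since $V*V=\sum_k\widehat V(k)^2e^{ik\cdot x}$, we have
\begin{equation}\label{eq:I}
\cI:=\pi\kf\sum_{k\ne0}|u_k|^2=\frac1N\sum_{i<j}(V*V)(x_i-x_j)+\tfrac12\|V\|^2_{L^2}-\tfrac N2\widehat V(0)^2 ,
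\end{equation}
and $0\le\cI\le\frac N2\|V\|_{L^2}^2$. Subtracting $E_{\rm F}+\lambda NM\overline V$ from $H$ and from $E_0+H^\eff$ gives, respectively,
\[
\HH=h+\T+\dG(U)\qquad\text{and}\qquad\HH^\eff=h+\T-\cI .
\]
When $v=\|V\|_{(1)}$ is finite, we measure the size of $U$ by the function
\[
q=q(X)=\kf\Big(\sum_{k\ne0}|k||u_k|\Big)^2 .
\]

\begin{lemma}\label{lem:q}
We have $q\le v^2N$, $\ q\le v^2(1+h_0)$ and $|\nabla_X\sqrt q|\le\|V\|_{(2)}$.
\end{lemma}

\begin{proof}
We have $\sqrt q=(2\pi N)^{-1/2}\sum|k||\widehat V(k)||\rho_k|$, with $|\rho_k|\le N$ and $|\nabla_X\rho_k|^2=Nk^2$. This gives the first and third claims. Since $-\Delta_X\rho_k=k^2\rho_k$, integration by parts yields
\[
k^2\|\rho_k\Psi\|^2\le Nk^2\|\Psi\|^2+2\sqrt N|k|\,\|\rho_k\Psi\|\,\|\nabla_X\Psi\| .
\]
Hence $|\rho_k|^2\le4N(1+h_0)$ for $k\neq0$, and the second claim follows by Cauchy-Schwarz in $k$.
\end{proof}

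\subsection{The dressing transformation}
Assume $v<\infty$. For $k\ne0$ and a bounded function $f$, define
\[
\omega_k(p)=(p+k)^2-p^2,\qquad \Op_k(f)\,e_p=f(\omega_k(p))\,e_{p+k}.
\]
Given $\Lambda\in[1,\kf]$, let
\[
\vp(t)=\frac t{t^2+\Lambda^2},\qquad w(t)=1-t\vp(t)=\frac{\Lambda^2}{t^2+\Lambda^2},\qquad
\kappa=\begin{cases}\kf^\ve&\text{if }\Lambda<\kf^{3/4},\\ 1&\text{if }\Lambda\ge\kf^{3/4}.\end{cases}
\]
The absence of any loss in the second case is what allows us to reach the exact threshold in Theorem \ref{thm1}. We will use
\begin{equation}\label{eq:weights}
|\vp|,|w'|\le\Lambda^{-1},\qquad|\vp'|\le\Lambda^{-2},\qquad\sum_{j\in\Z}w(j)\le C\Lambda,\qquad\sum_{j\in\Z}\vp(j)^2\le C\Lambda^{-1}.
\end{equation}
Set
\[
A=-\sum_{k\ne0}u_k\Op_k(\vp),\qquad U^\res=\sum_{k\ne0}u_k\Op_k(w),\qquad\cS=e^{\dG(A)} .
\]
The operator $A$ is bounded and anti-self-adjoint, commutes with complex conjugation, and is a symmetric $C^1$ function of $X$. Moreover,
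\begin{equation}\label{eq:homological}
[-\Delta,A]=U^\res-U
\end{equation}
is bounded. Thus $\cS$ is a unitary on $\mathscr H$ which preserves the form domain of $H$. It commutes with functions of $X$ and with the total momentum.

We define $\cR$ by
\begin{equation}\label{eq:R}
\cS^*\big(\T+\dG(U)\big)\cS=\T-\cI+\dG(U^\res)+\cR .
\end{equation}
Let $\partial_\alpha$, $1\le\alpha\le3N$, be the partial derivatives in $X$, and put $Z_\alpha=\cS^*(\partial_\alpha\cS)$. Then
\begin{equation}\label{eq:main}
\cS^*H\cS-E_0-H^\eff=\dG(U^\res)+\cR+\cZ ,
\end{equation}
where $\cZ=\cS^*h_0\cS-h_0$ has the quadratic form
\begin{equation}\label{eq:Z}
\la\Psi,\cZ\Psi\ra=\sum_\alpha\Big(2\operatorname{Re}\la\partial_\alpha\Psi,Z_\alpha\Psi\ra+\|Z_\alpha\Psi\|^2\Big).
\end{equation}
The next two propositions hold for every $N$ and every fixed $X$. They are proved in Section \ref{sec:bounds}.

\begin{proposition}\label{prop:F}
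For normalized $\psi\in\mathscr H_{\rm F}$ with $T=\la\psi,\T\psi\ra<\infty$,
\begin{align}
|\la\psi,\dG(U^\res)\psi\ra|&\le C\kappa\sqrt{\Lambda/\kf}\,\sqrt{qT},\label{eq:res}\\
|\la\psi,\cR\psi\ra|&\le Cq\Big(\kf^{-2/3+\ve}+\frac{\kappa\Lambda}{\kf}+\frac{\kappa}{\Lambda^2}\sqrt{\frac{T+q}{\kf}}\,\Big).\label{eq:rem}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:B}
Let $\|\psi\|_*=\|(\T+q)^{1/2}\psi\|$. Then $\la\OF,Z_\alpha\OF\ra=0$, and for $\psi,\psi'\in\mathscr H_{\rm F}$
\begin{align}
\sum_\alpha\|Z_\alpha\psi\|^2&\le Cv^2\kf^{-1+2\ve}\big(\|\psi\|_*^2+\|\psi\|^2\big),\label{eq:Z1}\\
|\la\psi',Z_\alpha\psi\ra|&\le\frac{Cv\kf^\ve}{\sqrt{N\kf\Lambda}}\big(\|\psi'\|\|\psi\|_*+\|\psi'\|_*\|\psi\|\big).\label{eq:Z2}
\end{align}
\end{proposition}

By \eqref{eq:Z}, \eqref{eq:Z1} and Cauchy-Schwarz,
\begin{equation}\label{eq:Z3}
\pm\cZ\le C(1+v)^2\kf^{-1/2+2\ve}\,(h_0+\T+q+1).
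\end{equation}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec:proofs}

Besides the two propositions, we use the a priori bounds of Lemma \ref{lem:apriori} below.

\subsection{Proof of Theorem \ref{thm2}}
(1) Take $\Lambda=N^{1/5}$. Then $\sqrt q\le v\Lambda^{5/2}$ by Lemma \ref{lem:q}, so that
\[
q\Lambda^{-2}\sqrt{(T+q)/\kf}\le v\sqrt{\Lambda/\kf}\,(T+q).
\]
Proposition \ref{prop:F} therefore gives
\[
\pm\big(\dG(U^\res)+\cR\big)\le C(1+v)\big(\kappa\sqrt{\Lambda/\kf}+\kf^{-2/3+\ve}\big)(\T+q).
\]
Note that $\kappa\le(\kf/\Lambda)^{4\ve}$ and $\kf^{-1/2+2\ve}\le(\Lambda/\kf)^{1/2-2\ve}$. Now \eqref{eq:thm2} follows from \eqref{eq:main}, \eqref{eq:Z3} and $q\le v^2(1+h_0)$.

(2) The right side of \eqref{eq:thm2} is at most $2\delta(H^\eff+\beta N)$. Apply the min-max principle.

(3) Take $\Lambda=(N\kf)^{1/6}$, so that
\[
\theta:=(N/\kf^5)^{1/6}=\Lambda/\kf=\Lambda^{-2}\sqrt{N/\kf}\le1 .
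\]
Put $\eta=(1+v)^4N\kf^{2\ve}(\kf^{-2/3}+\theta)$. Insert Proposition \ref{prop:F} into \eqref{eq:R} and minimize over $T\ge0$. For every $X$, the bottom of the spectrum of $\T+\dG(U)$ is then at least
\[
-\cI-Cq\Big(\kf^{-2/3+\ve}+\frac{\kappa^2\Lambda}\kf+\frac{\kappa}{\Lambda^2}\sqrt{\frac q\kf}+\frac{\kappa^2q}{\Lambda^4\kf}\Big)\ \ge\ -\cI-C\eta .
\]
Hence $\HH\ge h-\cI-C\eta$, which is the lower bound.

For the upper bound, evaluate \eqref{eq:main} in $\Phi\otimes\OF$, where $\Phi$ is a ground state of $h^\eff$. Here $T=0$. The term $\dG(U^\res)$ and the cross term in \eqref{eq:Z} vanish. The remaining terms are at most $C\eta$ by \eqref{eq:rem} and \eqref{eq:Z1}. \qed

\subsection{Proof of Theorem \ref{thm1}}
\underline{Sufficiency.} We may assume $N\le\kf^5$. Here constants may depend on $V$ and $W$. Let $V_K$ be the part of $V$ with frequencies $|k|\le K$, and let $\eta_K=\|V-V_K\|_{L^2}$. A subscript $K$ marks objects built from $V_K$. Put $\mathbb K=h_0+\T+N$. By \eqref{eq:L2} and \eqref{eq:I},
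\begin{equation}\label{eq:trunc}
\pm(\HH-\HH_K)\le C\eta_K\mathbb K,\qquad0\le\HH_K^\eff-\HH^\eff\le\tfrac12\eta_K^2N .
\end{equation}
Fix $K_0$ with $C\eta_{K_0}\le\frac14$. By \eqref{eq:apriori} and Lemma \ref{lem:q}, $\dG(U_{K_0})\ge-\frac14\T-CN$. Recall also that $h\ge\frac12h_0-CN$. Hence there is $\beta$, independent of $K$, $N$ and $\kf$, such that
\[
\HH+\beta N\ge\tfrac14\mathbb K,\qquad\HH_K^\eff+\beta N\ge\HH^\eff+\beta N\ge\tfrac14\mathbb K .
\]
Write $m(\cdot)=\mu_n(\cdot)+\beta N$. The min-max principle, \eqref{eq:trunc} and \eqref{eq:thm2} give
\[
\Big|\frac{m(\HH_K)}{m(\HH)}-1\Big|\le C\eta_K,\qquad
\Big|\frac{m(\HH_K)}{m(\HH^\eff_K)}-1\Big|\le4\delta_K,\qquad
\Big|\frac{m(\HH_K^\eff)}{m(\HH^\eff)}-1\Big|\le2\eta_K^2
\]
for all $n$, as soon as the right sides are less than one. For fixed $K$ we have $\delta_K\to0$ along the sequence. Letting $K\to\infty$ afterwards, we obtain $m(\HH)/m(\HH^\eff)\to1$ uniformly in $n$. Since $m(\HH^\eff)\le C(N+|\mu_n(H^\eff)|)$, this proves \eqref{eq:thm1}.

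\smallskip
\underline{Necessity.} Suppose that $N\ge\sigma\kf^5$ along a subsequence, with $\sigma>0$. Take $W=0$ and $V=g\cos(\be\cdot x)$ with $g>0$. Then
\[
\mu_1(\HH)\ge-\lambda NMg\ge-C\sigma^{-1/2}gN .
\]
On the other hand, $\cI=2\pi^3g^2|\rho_\be|^2/N$. In the product state $\phi^{\otimes N}$ with $\phi$ proportional to $1+e^{i\be\cdot x}$, we have $\la h_0\ra=N/2$ and $\la|\rho_\be|^2\ra\ge N^2/4$. Thus $\mu_1(\HH^\eff)\le\frac N2(1-\pi^3g^2)$. For large $g$ we get $\mu_1(\HH)-\mu_1(\HH^\eff)\ge N$, while $|\mu_1(H^\eff)|\le C_gN$. \qed

\subsection{Proof of Theorem \ref{thm3}}
(1) Constants may now depend on $b$ and $\|V\|_{(2)}$. Let
\[
\cL=H-E_0-\mu_1(h^\eff)+1,\qquad\cL'=H^\eff-\mu_1(h^\eff)+1 .
\]

\underline{First step: coercivity.} Condition \ref{cond2} implies $\cL'\ge\T+(h_0+1)/(2b)$. We claim that
\begin{equation}\label{eq:coercive}
\cL\ge C^{-1}(1+q),\qquad\cL'\ge C^{-1}(1+q).
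\end{equation}
For $\cL'$ this follows from Lemma \ref{lem:q}. If $N\le c\kf^5$ with $c$ so small that $\delta\le1/(4b)$, then \eqref{eq:thm2} gives $\cS^*\cL\cS\ge(h_0+1)/(4b)$. The claim follows since $\cS$ commutes with $q$. For arbitrary $N$, we use \eqref{eq:apriori} instead:
\[
\cL=\cL'+\cI+\dG(U)\ge\cL'-\T-C_0q\ge\Big(\frac1{2b}-C_0v^2\Big)(h_0+1),
\]
with a universal constant $C_0$. This gives the claim if $bv^2\le1/(4C_0)$.

\underline{Second step: a moment bound.} The function $f=\sqrt{1+q}\ge1$ satisfies $|\nabla_Xf|\le C$ by Lemma \ref{lem:q}. By \eqref{eq:coercive} and the IMS formula, for $\Psi$ in the domain of $\cL$,
\[
C^{-1}\|f^2\Psi\|^2\le\la f\Psi,\cL f\Psi\ra=\operatorname{Re}\la f^2\Psi,\cL\Psi\ra+\big\||\nabla_Xf|\Psi\big\|^2\le C\|f^2\Psi\|\,\|\cL\Psi\| .
\]
In the last step we used $\|\Psi\|\le\|f^2\Psi\|$ and $\|\Psi\|\le C\|\cL\Psi\|$. The same argument applies to $\cL'$. So
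\begin{equation}\label{eq:moment}
\|(1+q)\Psi\|\le C\|\cL\Psi\|,\qquad\|(1+q)\Psi\|\le C\|\cL'\Psi\|
\end{equation}
on the respective domains.

\underline{Third step: comparison.} We now use the transformation with $\Lambda=1$. By \eqref{eq:main}, Proposition \ref{prop:F} and \eqref{eq:Z3}, for all $N$,
\[
\pm(\cS^*\cL\cS-\cL')\le\eta\big(\cL'+(1+q)^2\big),\qquad\eta=C\kf^{-1/2+2\ve}.
\]
Let $m=\mu_n(\cL')\ge1$. Testing on the span of the first $n$ eigenvectors of $\cL'$ and using \eqref{eq:moment}, we get $\mu_n(\cL)\le m+C\eta m^2$.

For the converse we may assume $\eta<1$ and $\mu_n(\cL)\le m$, since $\cL>0$. For normalized $\Psi$ in the span of the first $n$ eigenvectors of $\cL$, \eqref{eq:moment} gives
\[
(1-\eta)\la\cS^*\Psi,\cL'\cS^*\Psi\ra\le\mu_n(\cL)+C\eta m^2 .
\]
Hence $(1-\eta)m\le\mu_n(\cL)+C\eta m^2$, and (1) follows.

\medskip
(2) Constants may depend on $g$. Here $H^\eff=h_0+\T$, so $\mu_2(H^\eff)=1$. Moreover, $u_{\pm\be}=\pi g(N\kf)^{-1/2}\rho_{\pm\be}$. Let $\Phi_0\in\mathscr H_{\rm B}$ be the normalized constant function, let $r=r_2(\kf^2)\ge1$, and set
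\[
\Psi_1=N^{-1/2}\rho_{-\be}\Phi_0\otimes\OF,\qquad
\Psi_2=\Phi_0\otimes r^{-1/2}\sum_{p^2=\kf^2,\ p\cdot\be=0}a^*_{p+\be}a_p\OF .
\]
These are orthonormal eigenvectors of $H^\eff$ with eigenvalue $1$ and total momentum $\be$. We evaluate \eqref{eq:main} in $\Psi=(\Psi_1-\Psi_2)/\sqrt2$, with $\Lambda=\kf^{1/4}$.

The operator $\dG(U^\res)$ changes the fermionic momentum, so its expectation in $\Psi_1$ and in $\Psi_2$ is zero. Since $\omega_\be(p)=1$ for the momenta appearing in $\Psi_2$,
\[
\la\Psi,\dG(U^\res)\Psi\ra=-\operatorname{Re}\la\Psi_2,\dG(U^\res)\Psi_1\ra=-\pi g\,w(1)\sqrt{r/\kf},\qquad w(1)\ge\tfrac12 .
\]
With respect to $|\Phi_0|^2dX$, the function $\rho_\be$ is a sum of $N$ independent, bounded, centered random variables. So every moment of $q\le C|\rho_\be|^2/N$ in the state $\Psi$ is bounded uniformly in $N$. Then \eqref{eq:rem} and \eqref{eq:Z1} give
\[
|\la\Psi,\cR\Psi\ra|+\sum_\alpha\|Z_\alpha\Psi\|^2\le C\kf^{-2/3+\ve}.
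\]
Finally, $\partial_\alpha\Psi$ is the product of $\Phi_0\otimes\OF$ with a function of modulus at most $N^{-1/2}$. By \eqref{eq:Z2},
\[
\sum_\alpha|\la\partial_\alpha\Psi,Z_\alpha\Psi\ra|\le CN\cdot\frac{\kf^\ve}{\sqrt{N\kf\Lambda}}\cdot N^{-1/2}=C\kf^{-5/8+\ve}.
\]
Both errors are $o(\kf^{-1/2})$, uniformly in $N$. For large $\kf$, the state $\cS\Psi$ thus has energy at most $E_0+1-g\sqrt{r/\kf}$. It has total momentum $\be$. Its image under the inversion of all coordinates has the same energy and total momentum $-\be$. As $H$ conserves the total momentum, the min-max principle gives the claim. \qed

\section{Auxiliary estimates}\label{sec:aux}

Let $\zeta=\lfloor\kf^2\rfloor+\frac12$, so that $\BF=\{p:p^2<\zeta\}$. Put
\[
\xi_p=|p^2-\zeta|\ge\tfrac12,\qquad\xi_*=\kf^{2/3}.
\]

\subsection{Sum estimates}
We use the following known fact \cite[Section 2]{BR}: for every $\ve'>0$, every plane $\Sigma\subset\mathbf R^3$ and every integer $m\ge0$,
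\begin{equation}\label{eq:circle}
\#\{p\in\Z^3\cap\Sigma:p^2=m\}\le C_{\ve'}(1+m)^{\ve'} .
\end{equation}
For $k\ne0$, define the lune and its resolvent sum by
\[
L(k)=\{p\in\BF:p+k\notin\BF\},\qquad D(k)=\sum_{p\in L(k)}\frac1{\omega_k(p)} .
\]
On $L(k)$ we have $\omega_k(p)=\xi_p+\xi_{p+k}$. The next lemma is proved in Section \ref{sec:lattice}.

\begin{lemma}\label{lem:sums}
If $0<|k|\le\kf^{1/3}$ and $t\ge\xi_*$, then every plane orthogonal to $k$ contains at most $Ct$ lattice points with $\xi_p\le t$. Consequently,
\begin{equation}\label{eq:shell}
\#\{p\in\Z^3:\xi_p\le t\}\le C\kf t\qquad\text{for }\ \xi_*\le t\le4\kf^2 .
\end{equation}
Furthermore, for all $k\ne0$,
\begin{gather}
D(k)\le C\kf,\qquad|D(k)-\pi\kf|\le Ck^2\kf^{1/3+\ve},\label{eq:D}\\
\sum_{p\in L(k)}\frac{w(\omega_k(p))^2}{\omega_k(p)}\le C\kappa k^2\Lambda,\qquad\sum_{p\in L(k)}\vp(\omega_k(p))^2\le C\kf^\ve.\label{eq:Dw}
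\end{gather}
\end{lemma}

The first bound in \eqref{eq:D} is due to \cite{CHN}. The second improves the error $|k|^4\kf^{2/3}(\ln\kf)^{5/3}$ from \cite{Chr} that is used in \cite{CMMP}.

\subsection{Operator estimates}
Let $\psi\in\mathscr H_{\rm F}$ be normalized, with one-body density matrix $0\le\gamma\le1$ and $T=\la\psi,\T\psi\ra<\infty$. Let $\Pi$ be the projection onto the momenta in $\BF$, and put $Q=\gamma-\Pi$ and $n_p=|Q(p,p)|\le1$. Thus $n_p=\|a_p\psi\|^2$ outside $\BF$, and $n_p=\|a_p^*\psi\|^2$ inside. From $\Tr Q=0$ and $\gamma^2\le\gamma$ we get
\begin{equation}\label{eq:Q}
T=\sum_p\xi_pn_p,\qquad\sum_pn_p\le2M,\qquad\sum_{p'}|Q(p,p')|^2\le n_p .
\end{equation}
Also, $|Q(p,p')|^2\le n_pn_{p'}$ if $p$ and $p'$ lie on the same side of the Fermi surface.

\begin{lemma}\label{lem:Q}
For $k\ne0$,
\begin{align}
\sum_p|Q(p+k,p)|&\le C\sqrt{\kf T},\label{eq:Q1}\\
\sum_pn_p&\le C\sqrt{\kf T}+C\min\big\{\kf^\ve\sqrt{\kf T},\ \kf^{5/3}\big\},\label{eq:Q2}\\
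\sum_pw(\omega_k(p))|Q(p+k,p)|&\le C|k|\sqrt{\Lambda T}\qquad\text{if }\Lambda\ge\kf^{3/4}.\label{eq:Q3}
\end{align}
\end{lemma}

\begin{proof}
Call $(p,p')$ \emph{remote} if both momenta lie on the same side of the Fermi surface and $\xi_p,\xi_{p'}>\xi_*$. Let $\mathcal P_k$ be the set of $p$ for which $(p,p+k)$ is not remote.

\underline{Pairs that are not remote.} We first show that
\begin{equation}\label{eq:near}
\sum_{p:\ \xi_p\le\xi_*}\frac1{\xi_p+\xi_{p+k}}\le C\kf^{3/4}.
\end{equation}
The terms with $\xi_{p+k}>\kf^2$ contribute at most $C$ by \eqref{eq:shell}. For the others, prescribing the integers $p^2$ and $(p+k)^2$ confines $p$ to a circle, and $p^2$ takes at most $C\xi_*$ values. By \eqref{eq:circle} they contribute at most $C\kf^{1/24}\xi_*\ln\kf$. This proves \eqref{eq:near}.

Pairs on opposite sides of the Fermi surface correspond to points of $L(k)$ or $L(-k)$. So \eqref{eq:near}, \eqref{eq:D} and \eqref{eq:Dw} give
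\[
\sum_{p\in\mathcal P_k}\frac1{\xi_p+\xi_{p+k}}\le C\kf,\qquad
\sum_{p\in\mathcal P_k}\frac{w(\omega_k(p))^2}{\xi_p+\xi_{p+k}}\le Ck^2\Lambda\quad\text{if }\Lambda\ge\kf^{3/4}.
\]
Let $\tau_k=\sum_p(\xi_p+\xi_{p+k})|Q(p+k,p)|^2$. By \eqref{eq:Q} and Cauchy-Schwarz,
\begin{equation}\label{eq:tau}
\sum_k\tau_k\le2T,\qquad\sum_{p\in\mathcal P_k}|Q(p+k,p)|\le C\sqrt{\kf\tau_k}.
\end{equation}
In the same way, $\mathcal P_k$ contributes at most $C|k|\sqrt{\Lambda\tau_k}$ to \eqref{eq:Q3}.

\underline{Remote pairs.} Here $|Q(p+k,p)|\le\frac12(n_p+n_{p+k})$. For $0\le f\le1$ and $t>0$,
\begin{equation}\label{eq:bathtub}
\sum_{\xi_p>\xi_*}f(p)n_p\le\frac Tt+\sum_{\xi_*<\xi_p\le t}f(p).
\end{equation}
If $T\le\kf^5$, we take $f=1$ and $t=\sqrt{T/\kf}$, and \eqref{eq:shell} gives $\sum_{\xi_p>\xi_*}n_p\le C\sqrt{\kf T}$. If $T>\kf^5$, the same bound follows from $\sum n_p\le2M$. This proves \eqref{eq:Q1}.

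For $|k|>\kf^{1/3}$, \eqref{eq:Q3} follows from \eqref{eq:Q1}. For $|k|\le\kf^{1/3}$, take $f=w\circ\omega_{\pm k}$ in \eqref{eq:bathtub}. Summing plane by plane with Lemma \ref{lem:sums} and \eqref{eq:weights}, the right side is at most $T/t+C\Lambda t$. Optimizing in $t$ proves \eqref{eq:Q3}.

\underline{The diagonal.} It remains to bound $\sum_{\xi_p\le\xi_*}n_p$. This is at most $C\kf^{5/3}$ by \eqref{eq:shell}. By \eqref{eq:circle}, each sphere involved contains at most $C\kf^{1+\ve}$ lattice points. So the sum is also at most $T/t+C\kf^{1+\ve}t$ for every $t>0$. This proves \eqref{eq:Q2}.
\end{proof}

The second bound in the next lemma is what allows $V\in L^2$. It uses the kinetic energy of both species.

\begin{lemma}\label{lem:apriori}
If $v<\infty$, then for every $X$
\begin{equation}\label{eq:apriori}
|\la\psi,\dG(U)\psi\ra|+|\la\psi,\dG(U-U^\res)\psi\ra|\le C\sqrt{qT}.
\end{equation}
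If $V\in L^2$ and $N\le\kf^5$, then, as forms on $\mathscr H$,
\begin{equation}\label{eq:L2}
\pm\dG(U)\le C\|V\|_{L^2}\,(h_0+\T+N).
\end{equation}
\end{lemma}

\begin{proof}
Both $U$ and $U^\res$ have zero diagonal, so their expectations are $\Tr UQ$ and $\Tr U^\res Q$. Hence \eqref{eq:apriori} follows from \eqref{eq:Q1} and $\sum|u_k|\le\sqrt{q/\kf}$.

For \eqref{eq:L2} we may assume $\overline V=0$ and $\|V\|_{L^2}=1$. By \eqref{eq:tau} and Cauchy-Schwarz in $k$, the pairs that are not remote contribute at most $C\|U\|_{L^2}\sqrt{\kf T}$ to $|\Tr UQ|$.

Let $P_\pm$ be the projection onto $\{\pm(p^2-\zeta)>\xi_*\}$, and let
\[
G=P_+\gamma P_++P_-(1-\gamma)P_- .
\]
Then $0\le G\le1$ and $\sum_p\xi_pG(p,p)\le T$. The remote pairs contribute at most $\int|U|\varrho_G$, where $\varrho_G$ is the density of $G$. Let $\varrho_<$ and $\varrho_>$ be the densities of the compressions of $G$ to $|p|\le2\kf$ and to $|p|>2\kf$. Then $\varrho_G\le2\varrho_<+2\varrho_>$.

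We apply Rumin's argument. Let $\varrho$ be one of the two densities. Let $\varrho_t$ be the density after a further compression to $\xi_p>t$, and let $\nu(t)$ bound the number of momenta removed in this step. Since $0\le G\le1$, we have $\sqrt\varrho\le\sqrt{\varrho_t}+\sqrt{\nu(t)}$ pointwise. Therefore
\[
T\ge\int_0^\infty\!dt\int\varrho_t\,dy\ \ge\int dy\int_0^\infty\big(\sqrt{\varrho(y)}-\sqrt{\nu(t)}\big)_+^2dt .
\]
For $\varrho_<$ we can take $\nu(t)=C\kf t$ by \eqref{eq:shell}. For $|p|>2\kf$ we have $\xi_p\ge p^2/2$, so for $\varrho_>$ we can take $\nu(t)=Ct^{3/2}$. This gives the first two of the bounds
\[
\|\varrho_<\|_{L^2}^2\le C\kf T,\qquad\|\varrho_>\|_{L^{5/3}}^{5/3}\le CT,\qquad\|\varrho_>\|_{L^2}\le CT .
\]
The third follows from $H^1\subset L^4$, applied to the eigenfunctions of the compression.

Now write $V_i(y)=|V(x_i-y)|$. Then $|U|\le U_1+U_2$, where
\[
U_1=\lambda\Big(\sum_iV_i^2\Big)^{1/2},\qquad U_2=\lambda\Big(\sum_{i\ne j}V_iV_j\Big)^{1/2}.
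\]
We have $\|U\|_{L^2}\le\lambda N\le C\sqrt{N/\kf}$ and $\|U_1\|_{L^2}=\lambda\sqrt N\le C$. So
\begin{align*}
|\Tr UQ|&\le C\|U\|_{L^2}\sqrt{\kf T}+C\|U_1\|_{L^2}T+C\|U_2\|_{L^{5/2}}T^{3/5}\\
&\le C\big(N+T+\|U_2\|_{L^{5/2}}^{5/2}\big).
\end{align*}
By Young's inequality, $Y=|V|^{5/4}*|V|^{5/4}$ satisfies $\|Y\|_{L^4}\le1$. H\"older's and Sobolev's inequalities then give, as forms on $\mathscr H_{\rm B}$,
\[
\|U_2\|_{L^{5/2}}^{5/2}\le\lambda^{5/2}N^{1/2}\sum_{i\ne j}Y(x_i-x_j)\le C\lambda^{5/2}N^{3/2}(h_0+N).
\]
Since $\lambda^{5/2}N^{3/2}=C(N/\kf^5)^{1/4}\le C$, integration over $X$ proves \eqref{eq:L2}.
\end{proof}

Finally, we need a bound in norm rather than in expectation.

\begin{lemma}\label{lem:F}
Let $k\ne0$ and let $f\in\ell^2(\Z)$ be real. Then $\dG(\Op_k(f))=F_1+F_2^*$, where for all $\psi\in\mathscr H_{\rm F}$
\begin{gather*}
\|F_1\psi\|+\|F_2\psi\|\le C\kf^\ve\|f\|_{\ell^2}\|\T^{1/2}\psi\|,\\
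\|F_2^*\psi\|^2\le\|F_2\psi\|^2+\|\psi\|^2\sum_{p\in L(k)}f(\omega_k(p))^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Put $f_p=f(\omega_k(p))$ and $F_2^*=\sum_{p\in L(k)}f_pa_{p+k}^*a_p$, and let $F_1$ consist of the remaining terms. The second bound follows from
\[
[F_2,F_2^*]=\sum_{p\in L(k)}f_p^2\,(a_p^*a_p-a_{p+k}^*a_{p+k}).
\]
For the first, let $\|\psi\|=1$. We have $\|a^*_{p+k}a_p\psi\|\le n_p^{1/2}$ if $p\notin\BF$, and $\|a^*_{p+k}a_p\psi\|\le n_{p+k}^{1/2}$ if $p+k\in\BF$. These two cases cover all terms of $F_1$. The terms of $F_2$ satisfy $\|a_p^*a_{p+k}\psi\|\le n_p^{1/2}$.

By \eqref{eq:circle}, the sum of $\xi_p^{-1}$ over the lattice points of any plane with $|p|\le2\kf^2$ is at most $C\kf^{2\ve}$. The level sets of $\omega_k$ are planes. So by Cauchy-Schwarz, the terms with $|p|\le2\kf^2$ contribute at most $C\kf^\ve\|f\|_{\ell^2}\sqrt T$.

The other terms add up to $\dG(\Op_k(f)P)$, where $P$ projects onto $|p|>2\kf^2$. There $\xi_p\ge\kf^4$. Writing $P^{(j)}$ for $P$ acting on the $j$-th fermion,
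\[
\|\dG(\Op_k(f)P)\psi\|\le\|f\|_{\ell^\infty}\sum_{j=1}^M\|P^{(j)}\psi\|\le\|f\|_{\ell^2}\sqrt{MT/\kf^4}\le C\|f\|_{\ell^2}\sqrt T .\qedhere
\]
\end{proof}

\section{Bounds on the transformed Hamiltonian}\label{sec:bounds}

Fix $X$. For normalized $\psi$ and $0\le s\le1$, let $\psi_s=e^{s\,\dG(A)}\psi$, with associated quantities $T_s$ and $Q_s$. By \eqref{eq:homological} and \eqref{eq:apriori},
\[
\Big|\frac{dT_s}{ds}\Big|=|\la\psi_s,\dG(U-U^\res)\psi_s\ra|\le C\sqrt{qT_s}\le C(T_s+q).
\]
Gr\"onwall's lemma gives
\begin{equation}\label{eq:gronwall}
T_s\le C(T+q).
\end{equation}

\subsection{The fermionic part}

\begin{proof}[Proof of Proposition \ref{prop:F}]
For $\Lambda\ge\kf^{3/4}$, \eqref{eq:res} follows from \eqref{eq:Q3}. For $\Lambda<\kf^{3/4}$, it follows from Lemma \ref{lem:F} with $f=w$, since $\|w\|^2_{\ell^2}\le C\Lambda$.

Taylor's formula and \eqref{eq:homological} give the exact identity
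\[
e^{-A}(-\Delta+U)e^A=-\Delta+U^\res+\int_0^1e^{-sA}Y_se^{sA}\,ds,\qquad Y_s=[\,sU+(1-s)U^\res,A\,].
\]
Comparing with \eqref{eq:R},
\begin{equation}\label{eq:Rformula}
\la\psi,\cR\psi\ra=\cI+\int_0^1\Tr Y_s\Pi\,ds+\int_0^1\Tr Y_sQ_s\,ds .
\end{equation}
With $f_s=s+(1-s)w$, we have $Y_s=-\sum_{k,l}u_ku_l[\Op_k(f_s),\Op_l(\vp)]$.

\underline{The main term.} Since $f_s$ is even and $\vp$ is odd,
\[
\Tr Y_s\Pi=-2\sum_{k\ne0}|u_k|^2\sum_{p\in\BF}(f_s\vp)(\omega_k(p)).
\]
The terms with $p+k\in\BF$ cancel under $(p,k)\mapsto(p+k,-k)$. Also, $2\int_0^1f_s(t)\vp(t)\,ds=(1-w(t)^2)/t$. Hence
\[
\cI+\int_0^1\Tr Y_s\Pi\,ds=\sum_{k\ne0}|u_k|^2\Big(\pi\kf-D(k)+\sum_{p\in L(k)}\frac{w(\omega_k(p))^2}{\omega_k(p)}\Big).
\]
By \eqref{eq:D}, \eqref{eq:Dw} and $\sum k^2|u_k|^2\le q/\kf$, the modulus of this expression is at most $Cq(\kf^{-2/3+\ve}+\kappa\Lambda/\kf)$.

\underline{The remainder.} The commutator $[\Op_k(f_s),\Op_l(\vp)]$ maps $e_p$ to $e_{p+k+l}$ multiplied by
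\[
f_s\big(\omega_k(p)+2k\cdot l\big)\,\vp\big(\omega_l(p)\big)-f_s\big(\omega_k(p)\big)\,\vp\big(\omega_l(p)+2k\cdot l\big).
\]
By \eqref{eq:weights}, this number has modulus at most $4|k||l|\Lambda^{-2}$. Therefore
\[
|\Tr Y_sQ_s|\le\frac{4q}{\kf\Lambda^2}\,\sup_{m\in\Z^3}\sum_p|Q_s(p+m,p)| .
\]
We use \eqref{eq:Q1} for $m\ne0$ and \eqref{eq:Q2} for $m=0$. In \eqref{eq:Q2} we take the first entry of the minimum if $\Lambda<\kf^{3/4}$, and the second otherwise. In both cases
\[
|\Tr Y_sQ_s|\le Cq\big(\kappa\Lambda^{-2}\sqrt{T_s/\kf}+\kf^{-5/6}\big).
\]
Together with \eqref{eq:gronwall} and \eqref{eq:Rformula}, this proves \eqref{eq:rem}.
\end{proof}

\subsection{The bosonic kinetic energy}

\begin{proof}[Proof of Proposition \ref{prop:B}]
By Duhamel's formula,
\[
Z_\alpha=\int_0^1e^{-s\,\dG(A)}\,\dG(\partial_\alpha A)\,e^{s\,\dG(A)}ds,\qquad\partial_\alpha A=-\sum_{k\ne0}(\partial_\alpha u_k)\Op_k(\vp),
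\]
and $\sum_k|\partial_\alpha u_k|\le v/\sqrt{N\kf}$. Lemma \ref{lem:F} with $f=\vp$, together with \eqref{eq:weights} and \eqref{eq:Dw}, gives
\begin{align*}
\|\dG(\partial_\alpha A)\psi\|&\le\frac{Cv\kf^\ve}{\sqrt{N\kf}}\,\|(\T+1)^{1/2}\psi\|,\\
|\la\psi',\dG(\partial_\alpha A)\psi\ra|&\le\frac{Cv\kf^\ve}{\sqrt{N\kf\Lambda}}\big(\|\psi'\|\|\T^{1/2}\psi\|+\|\T^{1/2}\psi'\|\|\psi\|\big).
\end{align*}
Apply these bounds to $\psi_s$ and $\psi'_s$ and use \eqref{eq:gronwall}. This gives \eqref{eq:Z2} and, after summing over the $3N$ values of $\alpha$, also \eqref{eq:Z1}.

Finally,
\[
\la\OF,Z_\alpha\OF\ra=\int_0^1\Tr\big((\partial_\alpha A)\,e^{sA}\Pi e^{-sA}\big)\,ds .
\]
The trace is real, because all factors commute with complex conjugation. It is also purely imaginary, because $\partial_\alpha A$ is anti-self-adjoint. Hence it vanishes.
\end{proof}

\section{Lattice sums}\label{sec:lattice}

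It remains to prove Lemma \ref{lem:sums}. We need Sierpi\'nski's classical bound for the circle problem in a form that is uniform in the lattice.

\begin{lemma}\label{lem:disc}
Let $\mathbf L\subset\mathbf R^2$ be a lattice whose nonzero vectors have length at least $1$, with covolume $1\le d\le\kf^{1/3}$. Then every disc of radius $r\le3\kf$ contains $\pi r^2/d+O(\kf^{2/3})$ points of $\mathbf L$, with a universal implied constant.
\end{lemma}

\begin{proof}
Let $\eta=\kf^{-1/3}$. The indicator function of the disc lies between the indicator functions of the concentric discs of radii $(r\pm\eta)_+$, each mollified at scale $\eta$. The Fourier transform of such a disc is $O(\kf^{1/2}|z|^{-3/2})$. By Poisson summation, the error is at most
\[
C\kf\eta+\frac{C\kf^{1/2}}d\sum_{z\in\mathbf L^*\setminus\{0\}}|z|^{-3/2}(1+\eta|z|)^{-2}.
\]
The dual lattice $\mathbf L^*$ is a rotated copy of $d^{-1}\mathbf L$. Its nonzero vectors therefore have length at least $1/d$, and at most $Cd(t^2+t)$ of them have length at most $t$. Summing over dyadic $t\ge1/d$ bounds the error by
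\[
C\kf\eta+C\kf^{1/2}(\eta^{-1/2}+d^{1/2})\le C\kf^{2/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sums}]
Let $d=|k|/\gcd(k_1,k_2,k_3)$. The function $\omega_k$ takes its values in an arithmetic progression $J\subset\Z$ with step $2|k|/d$. For $j\in J$, the set $\Sigma_j=\{p\in\Z^3:\omega_k(p)=j\}$ is a translate of the planar lattice $\Z^3\cap k^\perp$, which has covolume $d$. Its plane has distance $|t_j|$ from the origin, where $t_j=(j-k^2)/(2|k|)$.

\underline{Counting bounds.} Let $|k|\le\kf^{1/3}$. Within a plane, $\{\xi_p\le t\}$ is an annulus or a disc of area at most $2\pi t$. For $\xi_*\le t\le4\kf^2$, Lemma \ref{lem:disc} shows that it contains at most $Ct$ lattice points. For larger $t$ this holds because the region lies in a disc of radius $C\sqrt t$. Summing over $O(\kf)$ planes orthogonal to $\be$ gives \eqref{eq:shell}.

\underline{Slices of the lune.} For $j\in J$ with $j>0$, let $\ell_j=|L(k)\cap\Sigma_j|$, so that $D(k)=\sum_{j>0}\ell_j/j$. On $L(k)\cap\Sigma_j$ we have $\kf^2-j<p^2\le\kf^2$. Hence \eqref{eq:circle} gives, for all $k$,
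\begin{equation}\label{eq:lj}
\ell_j\le\min\{C\kf^{\ve/2}j,\ M\}.
\end{equation}
This implies the second bound in \eqref{eq:Dw}, since $\vp(j)^2\le j^{-2}$. It also implies the first one when $\Lambda<\kf^{3/4}$.

\underline{The case $|k|\le\kf^{1/3}$.} By Lemma \ref{lem:disc},
\[
|\BF\cap\Sigma_j|=\frac\pi d(\kf^2-t_j^2)_++\Delta_j,\qquad|\Delta_j|\le C\kf^{2/3}.
\]
Translation by $k$ maps $\Sigma_j$ onto $\Sigma_{j+2k^2}$. For $j>0$ and $p\in\Sigma_j$, the condition $p+k\in\BF$ implies $p\in\BF$. Since $t^2_{j+2k^2}=t_j^2+j$, we obtain
\begin{equation}\label{eq:slice}
\ell_j=m_j+\Delta_j-\Delta_{j+2k^2},\qquad m_j=\frac\pi d\Big[(\kf^2-t_j^2)_+-(\kf^2-t_j^2-j)_+\Big].
\end{equation}
Here $0\le m_j\le\pi j/d$. Moreover, $m_j=\pi j/d$ for $j\le2\kf|k|-k^2$, and $m_j=0$ for $j\ge2\kf|k|+k^2$. Thus
\[
\sum_{j>0}\frac{m_j}j=\pi\kf+O(|k|).
\]
As $\ell_j=0$ for $j>C\kf^2$, \eqref{eq:slice} gives $D(k)\le C\kf+C\kf^{2/3}\ln\kf\le C\kf$. It also gives, for $\Lambda\ge\kf^{3/4}$,
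\[
\sum_{j>0}w(j)^2\,\frac{\ell_j}j\le C\Lambda+C\kf^{2/3}\ln\kf\le C\Lambda .
\]

For the asymptotics of $D(k)$, we split the sum at $j_0=\kf^{1/3}$. By \eqref{eq:lj},
\[
\sum_{0<j\le j_0}\frac{|\ell_j-m_j|}j\le C\kf^{1/3+\ve}.
\]
Summation by parts gives
\[
\Big|\sum_{j>j_0}\frac{\Delta_j-\Delta_{j+2k^2}}j\Big|\le2\sup_j|\Delta_j|\sum_{j_0<j\le j_0+2k^2}\frac1j\le Ck^2\kf^{1/3}.
\]
This proves \eqref{eq:D} and \eqref{eq:Dw} for $|k|\le\kf^{1/3}$.

\underline{The case $|k|>\kf^{1/3}$.} It suffices to show $D(k)\le C\kf$. Indeed, the remaining claims then follow from $\kf\le k^2\kf^{1/3}$.

If $|k|\ge4\kf$, then $\omega_k\ge8\kf^2$ on $\BF$, and the bound is clear. Let $|k|<4\kf$. The terms $j\le\kf^{1/2}$ contribute at most $C\kf^{1/2+\ve}$ by \eqref{eq:lj}. Consider the unit cubes centered at the points of $L(k)$ with $\omega_k(p)\le t$. They lie in the shell $|y^2-\kf^2|\le C(t+\kf)$, and in a slab orthogonal to $k$ of width $C(t/|k|+1)$. Every planar section of this shell has area at most $C(t+\kf)$. So there are at most $C(t+\kf)(t/|k|+1)$ such points. Summing over dyadic $t$ with $\kf^{1/2}\le t\le C\kf|k|$,
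\[
D(k)\le C\kf^{1/2+\ve}+C\sum_t\Big(\frac t{|k|}+1+\frac\kf{|k|}+\frac\kf t\Big)\le C\kf .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} J. Bourgain and Z. Rudnick, \emph{Restriction of toral eigenfunctions to hypersurfaces and nodal sets}, Geom. Funct. Anal. 22 (2012), 878--937.

\bibitem{CMMP} E. C\'ardenas, J. K. Miller, D. Mitrouskas and N. Pavlovi\'c, \emph{Emergence of fermion-mediated interactions in Bose-Fermi mixtures}, arXiv:2502.18678.

\bibitem{Chr} M. R. Christiansen, \emph{Emergent quasi-bosonicity in interacting Fermi gases}, Ph.D. thesis, arXiv:2301.12817.

\bibitem{CHN} M. R. Christiansen, C. Hainzl and P. T. Nam, \emph{The random phase approximation for interacting Fermi gases in the mean-field regime}, arXiv:2106.11161.

\bibitem{DeSalvo} B. J. DeSalvo, K. Patel, G. Cai and C. Chin, \emph{Observation of fermion-mediated interactions between bosonic atoms}, Nature 568 (2019), 61--64.

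\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, \emph{A positive density analogue of the Lieb-Thirring inequality}, Duke Math. J. 162 (2013), 435--495.

\bibitem{Fr} H. Fr\"ohlich, \emph{Interaction of electrons with lattice vibrations}, Proc. Roy. Soc. London A 215 (1952), 291--298.

\bibitem{HPR} C. Hainzl, M. Porta and F. Rexze, \emph{On the correlation energy of interacting fermionic systems in the mean-field regime}, Comm. Math. Phys. 374 (2020), 485--524.

\bibitem{HP} D. V. Hoang and P. Pickl, \emph{Effective polaron dynamics of an impurity particle interacting with a Fermi gas}, arXiv:2406.08028.

\bibitem{MP} D. Mitrouskas and P. Pickl, \emph{Effective pair interaction between impurity particles induced by a dense Fermi gas}, arXiv:2105.02841.

\bibitem{PS} L. Parnovski and A. V. Sobolev, \emph{Bethe-Sommerfeld conjecture for periodic operators with strong perturbations}, Invent. Math. 181 (2010), 467--540.

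\bibitem{Rumin} M. Rumin, \emph{Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J. 160 (2011), 567--597.

\bibitem{ST} D. H. Santamore and E. Timmermans, \emph{Fermion-mediated interactions in a dilute Bose-Einstein condensate}, arXiv:0806.0598.

\bibitem{SW} J. R. Schrieffer and P. A. Wolff, \emph{Relation between the Anderson and Kondo Hamiltonians}, Phys. Rev. 149 (1966), 491--492.

\bibitem{Seiringer} R. Seiringer, \emph{The excitation spectrum for weakly interacting bosons}, Comm. Math. Phys. 306 (2011), 565--578.

\end{thebibliography}

\end{document}
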